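\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\Z{{\mathbb Z}}
\def\Po{{\mathtt P}_{\omega}}
\def\Eo{{\mathtt E}_{\omega}}
\newcommand{\gam}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\re}{\mathop{\mathrm{Re}}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{df}{Definition}[section]
\newenvironment{pf}{\noindent{\it Proof.}}{\hfill$\square$\medskip}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{On the meeting time of independent random walks in an arbitrary environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $\gam$ independent nearest-neighbour random walks on $\Z_+$, in continuous time and in a common environment on which no assumption is made. Let $T_\gam$ be the first time at which two of them meet. We bound $\Po[T_\gam>t]$ from above and below, for every $t$, by an explicit function of the passage times of a single walk. The two bounds agree up to a constant factor and a linear change of time, both depending on $\gam$ only. This gives a necessary and sufficient condition for the finiteness of each moment of $T_\gam$, and shows that the tail is stable under bounded perturbations of the conductances and of the reversible measure. We also compute the quenched tail exponent for heavy-tailed trap and conductance models, both on $\Z_+$ and on $\Z$.
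\\[.3cm]{\bf Keywords:} random walk in random environment, birth and death chain, meeting time, vicious walkers, Karlin--McGregor formula\\
{\bf AMS 2020 Mathematics Subject Classification:} 60J27, 60K37
\end{abstract}

\section{Introduction and results}
\subsection{Preliminary facts}

Fix rates $\omega_x^+>0$ for $x\geq0$, $\omega_x^->0$ for $x\geq1$ and $\omega_x^\dagger\geq0$ for $x\geq 0$, and put $\omega_0^-=0$. We call this family the {\it environment} $\omega$. A walk in $\omega$ jumps from $x$ to $x\pm1$ at rate $\omega_x^\pm$ and dies at rate $\omega^\dagger_x$. It also dies if it explodes. Start $\gam\geq 1$ independent walks at $0,1,\dots,\gam-1$, denote their law by $\Po$, and set
\[
T_\gam=\inf\{t>0;\ \text{at time $t$ two walks are at the same site, or one is dead}\}.
\]
Without killing and explosion this is the usual meeting time. Killing is allowed in order to cover absorbing walls and soft obstacles. Any configuration of distinct sites leads to any other in unit time without a meeting, with positive probability. So tail exponents and the finiteness of moments do not depend on the starting sites.

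We write $\Po^x$ for the law of one walk $X$ started at $x$, and $H_y=\inf\{t\geq0;X_t=y\}$. The masses $\pi_x$ and the resistances $r_x$ are defined, up to normalization, by
\[
\pi_x\omega_x^+=\pi_{x+1}\omega_{x+1}^-=1/r_x .
\]

The study of $T_\gam$ for birth and death chains goes back to Karlin and McGregor \cite{KM1,KM2}. They expressed its tail through determinants of transition probabilities and examined when a meeting is certain. These determinants involve large cancellations, and their size has been found for particular classes of walks. For homogeneous walks the tail exponent is $\gam(\gam-1)/4$ on the line \cite{Fi,Gr}, $\gam^2/2$ with an absorbing wall \cite{KGV} and $\gam(\gam-1)/2$ with a reflecting wall \cite{BW}. Walks and chains attracted to Brownian motion are treated in \cite{DW,DZ}. Recently Assiotis and Nyamundanda \cite{AN} obtained exact asymptotics for pure birth chains whose rates are bounded above and below and satisfy an averaging condition.

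Our starting point is the paper of Gallesco \cite{G} on uniformly elliptic i.i.d.\ environments on $\Z_+$ in Sinai's regime. He identified $\ln\Po[T_\gam>t]$, up to $o(\ln t)$ in probability, with a functional of the first wells of the potential. He also proved that $\Eo[T_\gam^c]$ is almost surely finite for $c<\gam(\gam-1)/2$ and infinite for $c>\gam(\gam-1)/2$. His proof follows the walks from well to well. He points out that the available transition estimates are too coarse to be used in the Karlin--McGregor formula. For the different question of whether walks in a random environment meet infinitely often, see \cite{DGP1,DGP2}.

The purpose of this paper is to estimate the tail of $T_\gam$ in every environment on $\Z_+$. The answer is expressed through the following quantities. Let
\[
Lf(x)=\omega_x^+(f(x+1)-f(x))+\omega_x^-(f(x-1)-f(x))-\omega_x^\dagger f(x),
\]
and let $L_y$ be the restriction of this matrix to $[0,y)=\{0,\dots,y-1\}$. It has $y$ simple negative eigenvalues.

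\begin{df}
The relaxation times $\theta_1(y)>\dots>\theta_y(y)$ are the reciprocals of the eigenvalues of $-L_y$. We put $\theta_i(y)=0$ for $i>y$ and, for $j\geq0$,
\[
m_j(y)=\sum_{i>j}\theta_i(y),\qquad
\sigma_j(y)=\Big(\sum_{i>j}\theta_i(y)^2\Big)^{1/2},\qquad
v_j(y)=h(y)\prod_{i=0}^{j-1}\sigma_i(y).
\]
Here $h(y)=1/\Po^0[H_y<\infty]$, which equals $1$ when there is no killing. We also put $\beta_j=\omega_0^+\cdots\omega_{j-1}^+$, with $\beta_0=1$.
\end{df}

It is classical \cite{KM1,Ke} that the passage time from $0$ to $y$, given that it is finite, is distributed as a sum of independent exponential variables with means $\theta_i(y)$. Thus $m_j(y)$ and $\sigma_j(y)$ are its mean and its standard deviation once the $j$ slowest terms have been removed.

\subsection{Results}

For $j\geq0$ and $t>0$ define
\[
\Phi_j(t)=\sup_{y\geq j}\ \frac{1}{\beta_j\,v_j(y)}
\exp\Big\{-\frac{(t-m_j(y+1))^+}{\theta_{j+1}(y+1)}\Big\}.
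\]
Our main result is the following.

\begin{theo}\label{tail}
For each $\gam$ there is a constant $C$ such that, for every environment $\omega$ and every $t>0$,
\[
C^{-1}\prod_{j=0}^{\gam-1}\Phi_j(8t)\ \leq\ \Po[T_\gam>t]\ \leq\ C\prod_{j=0}^{\gam-1}\Phi_j(t/C).
\]
\end{theo}

For the moments the supremum can be dropped. Let
\[
y_j(t)=\sup\{y;\ m_j(y)\leq t\},\qquad
F_j(t)=\frac1{\beta_j\,v_j(y_j(t))},\qquad
F(t)=\prod_{j=0}^{\gam-1}F_j(t),
\]
where $F_j(t)=0$ if $y_j(t)=\infty$.

\begin{theo}\label{moments}
For each $\gam$ and $c>0$ there is a constant $C$ such that, for every environment $\omega$,
\[
C^{-1}\int_0^\infty t^{c-1}F(t)\,dt\ \leq\ \Eo[T_\gam^c]\ \leq\ C\int_0^\infty t^{c-1}F(t)\,dt .
\]
In particular, the moment is finite if and only if the integral is.
\end{theo}

Next we list some consequences.

\begin{theo}\label{conseq}
Consider environments without killing.
\begin{itemize}
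\item[(i)] If the masses and the resistances of $\omega'$ are within a factor $A$ of those of $\omega$, then ${\mathtt P}_{\omega'}[T_\gam>t]\leq C\,\Po[T_\gam>t/C]$ for all $t$, where $C=C(\gam,A)$.
\item[(ii)] If the jump rates are bounded above, then $\Po[T_\gam>t]=O(t^{-\gam(\gam-1)/4})$.
\item[(iii)] If $\ln\theta_\gam(y)/\ln y\to\infty$, then $\Po[T_\gam>t]\leq t^{-\gam(\gam-1)/2+o(1)}$.
\item[(iv)] Let $0<\delta<1$, $0\leq\alpha\leq1$ and $\omega_x^\pm=1\pm\delta(x+1)^{-\alpha}$, except that $\omega_0^-=0$. Then, as $t\to\infty$,
\[
\Po[T_\gam>t]\asymp t^{-\frac{\gam(\gam-1)}4\cdot\frac{1+3\alpha}{1+\alpha}} .
\]
\end{itemize}
\end{theo}

The case $\alpha=0$ of (iv) shows that (ii) is optimal. The hypothesis of (iii) holds in Sinai's regime. So the finiteness half of Gallesco's theorem requires neither independence nor stationarity, only wells that are deep compared with their distance from the origin.

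Our last result concerns reversible media of polynomial growth. Here we also consider walks on $\Z$, with the same definitions of $\pi_x$, $r_x$ and $T_\gam$.

\medskip\noindent
{\bf Condition P.} There is no killing, and for some $a,b>0$,
\[
\sum_{x=0}^n\pi_x=n^{a+o(1)},\qquad \sum_{x=0}^n r_x=n^{b+o(1)}\qquad(n\to\infty).
\]
On $\Z$ the same is required of $\pi_{-x}$ and $r_{-x}$, with the same $a$ and $b$.

\begin{theo}\label{poly}
Under Condition P we have $\Po[T_\gam>t]=t^{-c_\gam+o(1)}$, where
\[
c_\gam=\frac{\gam(\gam-1)}2\quad\text{on }\Z_+,\qquad
c_\gam=\Big\lfloor\frac{(\gam-1)^2}4\Big\rfloor+\frac b{a+b}\Big\lfloor\frac\gam2\Big\rfloor\quad\text{on }\Z .
\]
\end{theo}

For example, take $r_x=1$ and i.i.d.\ masses with a regularly varying tail of index $\alpha\in(0,1)$. This is Bouchaud's trap model \cite{FIN}. Condition P holds almost surely, and $b/(a+b)=\alpha/(1+\alpha)$. Exchanging masses and resistances gives the conductance model of \cite{KK}, where $b/(a+b)=1/(1+\alpha)$. On $\Z_+$ these models and the simple random walk all have the threshold that Gallesco found for Sinai's walk. The values $1/2$ and $3/2$ quoted in \cite{G} for the simple walk are those of $\Z$.

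Up to constants, $m_j$ and $v_j$ can be computed without finding any eigenvalue. If $e_j$ is the $j$th elementary symmetric function of the $\theta_i(y)$, then
\[
e_{j+1}\leq e_j\,m_j(y)\leq(j+1)e_{j+1},
\]
and the same holds for $\sigma_j^2$ with the $\theta_i^2$. These symmetric functions are read off from the polynomial (\ref{phi}) below. Without killing,
\[
e_j=\sum_{0\leq x_1\leq x_1'<x_2\leq x_2'<\dots<x_j\leq x_j'<y}\pi_{x_1}r_{x_1'}\cdots\pi_{x_j}r_{x_j'} .
\]

Informally, $\Phi_j$ is the price of adding one walk to $j$ others. The $j$ slowest modes of $[0,y)$ hold the first $j$ walks, and $y$ must be large enough for the remaining modes to keep the new walk busy until time $t$. In Sinai's regime, $\ln v_j(y)$ is within $O(\ln y)$ of the largest total rise of the potential $\ln r_x$ over $j$ disjoint subintervals of $[0,y)$. At $y=y_j(t)$ this is essentially the sum of the first $j$ barriers higher than $\ln t$. Adding over $j<\gam$ gives the weights $\gam-i$ in Gallesco's functional. For a ballistic walk there are no deep wells, and it is the fluctuations $\sigma_i\approx\sqrt t$ that keep the walks apart.

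The proof never estimates an individual transition probability. We regard the Karlin--McGregor sum as a volume in $\ell^1$. The cancellations then reduce to the choice of one polynomial of each degree. Section \ref{aux} sets this up, and Section \ref{main} proves Theorem \ref{tail}. Theorems \ref{moments} and \ref{conseq} are proved in Section \ref{cons}, and Theorem \ref{poly} in Section \ref{line}.

In Sections \ref{aux} and \ref{main}, $c$ and $C$ denote positive constants which depend only on $\gam$ and may change from line to line.

\section{Some auxiliary results}\label{aux}

Signed measures are row vectors, and $\|\cdot\|$ is the total variation ($\ell^1$) norm. We put
\[
P_t^y=e^{tL_y},\qquad G_z^y=(z-L_y)^{-1},
\]
both extended by zero outside $[0,y)$. The kernel $P_t^y$ is that of the walk killed at $y$, and it is a contraction for $\|\cdot\|$.

\subsection{Polynomials and passage times}

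Let $\phi_z$ be the solution of $L\phi_z=z\phi_z$ with $\phi_z(0)=1$. Then $\phi_z(y)$ is a polynomial in $z$ of degree $y$, with leading coefficient $1/\beta_y$. It vanishes exactly at the eigenvalues of $L_y$, and the corresponding functions $\phi_z$ form a basis of eigenvectors. By optional stopping,
\begin{equation}\label{hit}
\Eo^x[e^{-zH_y};H_y<\infty]=\phi_z(x)/\phi_z(y),\qquad x\leq y,\ \re z\geq0.
\end{equation}
In particular $\phi_0(y)=h(y)$, so that
\begin{equation}\label{phi}
\phi_z(y)=h(y)\prod_{i\geq1}(1+z\theta_i(y)).
\end{equation}
Cauchy's interlacing theorem gives
\begin{equation}\label{inter}
\theta_{i+1}(y+1)\leq\theta_i(y)\leq\theta_i(y+1).
\end{equation}
Since $h$ is nondecreasing, so are $m_j$, $\sigma_j$, $v_j$, $\phi_\lambda$ for $\lambda\geq0$ and $|\phi_{\ii\xi}|$ for real $\xi$, as functions of $y$. Also $\beta_jv_j(j)\geq\beta_jh(j)\theta_1(j)\cdots\theta_j(j)=1$, so $\Phi_j\leq1$.

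To a real polynomial $q$ of degree $j$ we associate the unique signed measure $\nu_q$ on $[0,j]$ such that
\[
\sum_x\nu_q(x)\phi_z(x)=q(z)\qquad\text{for all }z.
\]
The monic polynomials of degree $j$ correspond to the measures on $[0,j]$ with mass $\beta_j$ at $j$. For $Y>j$ we have $\nu_q=\delta_0\,q(L_Y)$, because both sides agree on the eigenvectors of $L_Y$. Hence
\begin{equation}\label{deriv}
\nu_qP_u^Y=q(\partial_u)\,\delta_0P_u^Y .
\end{equation}
Measures of this kind, with roots of $q$ at eigenvalues, are used for passage times in \cite{DM,Fill}.

Let $j\leq y\leq y'$ and $\rho(du)=\sum_x\nu_q(x)\Po^x[H_y\in du]$. By (\ref{hit}), the Laplace transform of $\rho$ is $\hat\rho(z)=q(z)/\phi_z(y)$. The strong Markov property gives
\[
\nu_qP_t^{y'}=\nu_qP_t^y+\int_{[0,t]}\delta_yP_{t-u}^{y'}\,\rho(du).
\]
Therefore
\begin{equation}\label{markov}
\|\nu_qP_t^{y'}-\nu_qP_t^y\|\leq\|\rho\|,\qquad
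\nu_qG_z^{y'}=\nu_qG_z^y+\hat\rho(z)\,\delta_yG_z^{y'} .
\end{equation}
The second relation is an identity of rational functions of $z$.

\begin{lm}\label{resolvent}
If $z\neq0$ is not an eigenvalue of $L_y$, then for all $x$
\[
\|\delta_xG_z^y\|\leq\frac1{|z|}\prod_{i\geq1}\frac{1+|z|\theta_i(y)}{|1+z\theta_i(y)|}.
\]
\end{lm}
\begin{pf}
By Cramer's rule, $G_z^y(x,x')\det(z-L_y)$ is a product of jump rates and of the characteristic polynomials of at most two principal blocks of $L_y$. These polynomials have negative roots, so the product has nonnegative coefficients. Hence
\[
|G_z^y(x,x')|\leq G_{|z|}^y(x,x')\,\frac{\det(|z|-L_y)}{|\det(z-L_y)|}.
\]
The rows of $G_{|z|}^y$ sum to at most $1/|z|$.
\end{pf}

\subsection{The tail as a volume}

For signed measures $\mu_0,\dots,\mu_j$, let $\mu_0\wedge\dots\wedge\mu_j$ be the family of determinants $\det[\mu_i(x_l)]$ indexed by $x_0<\dots<x_j$. We equip it with the $\ell^1$ norm. Expanding the determinants gives
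\begin{equation}\label{wedgeup}
\|\mu_0\wedge\dots\wedge\mu_j\|\leq\|\mu_0\|\cdots\|\mu_j\|.
\end{equation}
In the other direction, let $d$ be the distance from $\mu_j$ to the span of $\mu_0,\dots,\mu_{j-1}$. Then
\begin{equation}\label{wedgelow}
\|\mu_0\wedge\dots\wedge\mu_j\|\geq\frac d{j+1}\,\|\mu_0\wedge\dots\wedge\mu_{j-1}\|.
\end{equation}
Indeed, fix $x_0<\dots<x_{j-1}$ and let $D=\det[\mu_i(x_l)]_{i,l<j}$. As a function of an unrestricted point $x_j$, the full determinant is $D\mu_j$ plus a combination of $\mu_0,\dots,\mu_{j-1}$. Its norm is thus at least $|D|d$. Summing over $x_0<\dots<x_{j-1}$ counts each set of $j+1$ points $j+1$ times.

Let $S_k^Y(t)$ be the probability that $k$ walks started at $0,\dots,k-1$ and killed at $Y$ are alive at time $t$ and have not met, with $S_0^Y=1$. It is positive for $k\leq Y$, and $S_\gam^Y(t)\uparrow\Po[T_\gam>t]$ as $Y\to\infty$.

The Karlin--McGregor formula \cite{KM2} states that, for increasing sequences $(x_i)$ and $(x'_l)$, $\det[P_t^Y(x_i,x_l')]$ is the probability that the killed walks go from $(x_i)$ to $(x_l')$ in time $t$ without meeting. In particular these minors are nonnegative, and
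\begin{equation}\label{KM}
S_k^Y(t)=\|\delta_0P_t^Y\wedge\dots\wedge\delta_{k-1}P_t^Y\|.
\end{equation}

The next lemma will let us use a different interval for each walk. It belongs to the familiar family of monotonicity properties of non-crossing paths.

\begin{lm}\label{mono}
The ratio $S_{j+1}^Y(t)/S_j^Y(t)$ is nondecreasing in $Y\geq j+1$.
\end{lm}
\begin{pf}
The case $j=0$ is clear. We use the following form of the Ahlswede--Daykin inequality \cite{AD}. Let $w\geq0$ be a function on a finite distributive lattice with $w(p)w(p')\leq w(p\vee p')w(p\wedge p')$. Then $w(\mathcal U)w(\mathcal V)\leq w(\mathcal U\vee\mathcal V)w(\mathcal U\wedge\mathcal V)$ for all subsets $\mathcal U,\mathcal V$. In this proof $\vee$ and $\wedge$ are the coordinatewise maximum and minimum.

Let $Y'>Y$ and $N=2^n$. To a path $p=(p_0,\dots,p_N)$ in $[0,Y')$ give the weight $w(p)=\prod_{l=1}^NP^{Y'}_{t/N}(p_{l-1},p_l)$. To a $j$-tuple of paths give the product of their weights. These weights satisfy the hypothesis above, since the $2\times2$ minors of $P^{Y'}_{t/N}$ are nonnegative.

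Write $p<p'$ if $p_l<p'_l$ for all $l$. Fix a path $p^0$ starting at $0$, and consider the following sets of tuples $(p^1,\dots,p^j)$:
\begin{align*}
\mathcal A&=\{p^i_0=i\text{ for all }i,\ \ p^0<p^1<\dots<p^j\},\\
\mathcal B&=\{p_0^i=i-1\text{ for all }i,\ \ p^1<\dots<p^j\},\\
\mathcal C&=\{\text{all coordinates are less than }Y\}.
\end{align*}
The maximum of an element of $\mathcal A\cap\mathcal C$ and an element of $\mathcal B$ lies in $\mathcal A$, and their minimum lies in $\mathcal B\cap\mathcal C$. Hence
\[
w(\mathcal A\cap\mathcal C)\,w(\mathcal B)\leq w(\mathcal A)\,w(\mathcal B\cap\mathcal C).
\]
Multiply by $w(p^0)$, sum over $p^0$ and let $n\to\infty$. A meeting, or a visit to $Y$, lasts a positive time and is detected by every fine enough grid. We obtain $S_{j+1}^Y\,S_j^{Y'}\leq S_{j+1}^{Y'}\,S_j^Y$.
\end{pf}

\section{Proof of Theorem \ref{tail}}\label{main}

\subsection{Upper bound for $\Po[T_\gam>t]$}

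Fix $t>0$ and $Y\geq\gam$. We will find $K=K(\gam)$ such that
\begin{equation}\label{goalup}
S_\gam^Y(Kt)\leq C\prod_{j<\gam}\Phi_j(t).
\end{equation}
The upper bound follows by letting $Y\to\infty$, since each $\Phi_j$ is nonincreasing.

For $n\geq0$ and $0\leq j<\gam$ put $s_n=2^{-n}t$ and
\[
y_{j,n}=\max\{y\leq Y;\ m_j(y)\leq t,\ \theta_{j+1}(y)\leq s_n\},\qquad Y_n=y_{\gam-1,n}.
\]
We have $y_{j,n}\geq j$, with equality for large $n$. Moreover $y_{j,n}$ is nondecreasing in $j$ and nonincreasing in $n$. Put
\[
\eps_{j,n}=\frac{2^{nj}}{v_j(y_{j,n})}\quad\text{if }y_{j,n}<Y,\qquad \eps_{j,n}=0\quad\text{if }y_{j,n}=Y.
\]
If $y=y_{j,n}<Y$, then $m_j(y+1)>t$ or $\theta_{j+1}(y+1)>s_n$. In both cases the exponential in the definition of $\Phi_j(t)$ is at least $e^{-2^n}$ at this $y$. Thus
\begin{equation}\label{epsPhi}
\eps_{j,n}\leq2^{nj}e^{2^n}\beta_j\Phi_j(t).
\end{equation}

\subsubsection{Choice of the polynomials}\label{choice}

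Fix $j$ and $n$, and write $y=y_{j,n}$, $\theta_i=\theta_i(y)$ and $\sigma=\sigma_j(y)$. Note that $\sigma\leq m_j(y)\leq t$. Let $l$ be the number of indices $i\leq j$ with $\theta_i>\min(\sigma,s_n)$. If $\sigma=0$ then $l=j$, and we read $\sigma^{0}$ as $1$. Define
\[
q(z)=z^{j-l}\prod_{i\leq l}(z+1/\theta_i),\qquad \nu_{j,n}=\nu_q .
\]
Let $\rho$ be the measure associated with $q$ and $y$ in (\ref{markov}). By (\ref{phi}),
\begin{equation}\label{rhohat}
\hat\rho(z)=\frac{z^{j-l}}{h(y)\,\theta_1\cdots\theta_l}\prod_{i>l}\frac1{1+z\theta_i}.
\end{equation}
The remaining relaxation times satisfy
\begin{equation}\label{fast}
\theta_i\leq s_n\quad(i>l),\qquad\sum_{i>l}\theta_i\leq\gam t.
\end{equation}

For $1\leq i\leq j$ we have $\sigma_{i-1}(y)\leq\sqrt\gam\,\max(\theta_i,\sigma)$. This maximum equals $\sigma$ if $i>l$. It is at most $2^n\theta_i$ if $i\leq l$, because $\min(\sigma,s_n)\geq2^{-n}\sigma$. Hence
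\begin{equation}\label{prefactor}
\frac1{h(y)\,\theta_1\cdots\theta_l}\leq C\,\frac{2^{nj}\sigma^{j-l}}{v_j(y)} .
\end{equation}

\begin{lm}\label{flux}
We have $\|\rho\|\leq C2^{nj}/v_j(y)$.
\end{lm}
\begin{pf}
Put $k=j-l$. By (\ref{rhohat}) and (\ref{prefactor}), it suffices to bound by $C\sigma^{-k}$ the total variation of the $k$th distributional derivative of the law of $\sum_{i>l}\theta_iE_i$, where the $E_i$ are independent standard exponential variables. This is trivial for $k=0$.

For $k\geq1$, split the indices $i>l$ into their $k$ classes modulo $k$. Since the $\theta_i$ decrease, the sum over each class has variance at least
\[
\theta_j^2+\theta_{j+k}^2+\theta_{j+2k}^2+\dots\geq\sigma^2/k.
\]
Its density $f$ is log-concave, being a convolution of exponential densities. A log-concave density is unimodal and is bounded by the reciprocal of its standard deviation \cite[Lemma 5.5]{LV}. So $\|f'\|=2\sup f\leq2\sqrt k/\sigma$. The derivative in question is the convolution of these $k$ measures $f'$.
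\end{pf}

\subsubsection{Choice of the contours}

For $\lambda>0$ let $\Gamma(\lambda)=\{-\lambda+pe^{\pm3\pi\ii/4};\ p\geq0\}$, oriented from bottom to top. Suppose that $\theta>0$ satisfies
\begin{equation}\label{avoid}
|1/\theta-\lambda|\geq\lambda/(4\gam).
\end{equation}
We claim that
\begin{equation}\label{ratio}
\frac{1+|z|\theta}{|1+z\theta|}\leq\min\{C,\ e^{C|z|\theta}\},\qquad z\in\Gamma(\lambda).
\end{equation}
Indeed, with $d=|1/\theta-\lambda|$ we have $|z+1/\theta|\geq(d+p)/3$ and $|z|+1/\theta\leq2\lambda+d+p\leq(8\gam+1)(d+p)$. This gives the first bound. The second follows from the first if $|z|\theta\geq1/2$, and from $(1+x)/(1-x)\leq e^{4x}$ on $[0,1/2]$ otherwise.

Choose $\lambda_n\in[1/(4s_n),1/(2s_n)]$ at distance at least $1/(8\gam s_n)$ from the numbers $1/\theta_i(Y_n)$, $1\leq i<\gam$. This is possible because the excluded set has length less than $1/(4s_n)$. For $i\geq\gam$ we have $\theta_i(Y_n)\leq s_n$. So every positive $\theta_i(Y_n)$ satisfies (\ref{avoid}) with $\lambda=\lambda_n$.

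Put $\Gamma_n=\Gamma(\lambda_n)$. In Lemma \ref{resolvent} use the first bound of (\ref{ratio}) for $i<\gam$ and the second for $i\geq\gam$. As $m_{\gam-1}(Y_n)\leq t$, we get
\begin{equation}\label{Gbound}
\|\delta_xG_z^{Y_n}\|\leq C|z|^{-1}e^{C|z|t},\qquad z\in\Gamma_n.
\end{equation}

For signed measures $\nu$ on $[0,\gam-1]$ define the linear maps
\[
A_n\nu=\nu P_{Kt}^Y-\frac1{2\pi\ii}\int_{\Gamma_n}e^{zKt}\,\nu G_z^{Y_n}\,dz .
\]
The subtracted term is the sum of the residues at the poles to the left of $-\lambda_n$. For large $n$ we have $Y_n=\gam-1$ and there is no such pole. Thus
\begin{equation}\label{Ainf}
A_n\nu=\nu P_{Kt}^Y\qquad\text{for all large }n.
\end{equation}

\begin{lm}\label{step}
If $K=K(\gam)$ is large enough, then for $j<\gam$
\[
\|A_n\nu_{j,n}\|\leq C\eps_{j,n}\quad(n\geq0),\qquad
\|(A_n-A_{n-1})\nu_{j,n}\|\leq Ce^{-(\gam+1)2^n}\eps_{j,n}\quad(n\geq1).
\]
\end{lm}
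\begin{pf}
We keep the notation of Section \ref{choice} and write $\nu=\nu_{j,n}$. Let $k\in\{n-1,n\}$ with $k\geq0$. Then $y\leq Y_k$ and $1/(8s_n)\leq\lambda_k\leq1/(2s_n)$.

Put $z_i=-1/\theta_i$. The value of $\nu G_z^y$ on the eigenvector $\phi_{z_i}$ is $q(z_i)/(z-z_i)$, which vanishes for $i\leq l$. By (\ref{fast}), all the poles of $\nu G_z^y$ therefore lie to the left of $-\lambda_k$, and
\[
\frac1{2\pi\ii}\int_{\Gamma_k}e^{zKt}\,\nu G_z^y\,dz=\nu P_{Kt}^y .
\]
With (\ref{markov}) this gives
\begin{equation}\label{Ak}
A_k\nu=(\nu P_{Kt}^Y-\nu P_{Kt}^y)-I_k,\qquad
I_k=\frac1{2\pi\ii}\int_{\Gamma_k}e^{zKt}\,\hat\rho(z)\,\delta_yG_z^{Y_k}\,dz .
\end{equation}
If $y=Y$, then $Y_k=Y$ and both terms vanish. Suppose that $y<Y$. The first term of (\ref{Ak}) does not depend on $k$, and its norm is at most $C\eps_{j,n}$ by (\ref{markov}) and Lemma \ref{flux}.

It remains to bound $I_k$. By (\ref{fast}), the positive $\theta_i$ with $i>l$ satisfy (\ref{avoid}) with $\lambda=\lambda_k$. So (\ref{rhohat})--(\ref{prefactor}), (\ref{ratio}) and $\sigma\leq t$ give, on $\Gamma_k$,
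\[
|\hat\rho(z)|\leq C\eps_{j,n}(|z|\sigma)^{j-l}e^{C|z|t}\leq C\eps_{j,n}e^{C|z|t}.
\]
On $\Gamma_k$ we also have $\lambda_k\leq|z|\leq\lambda_k+p$ and $\re z\leq-(\lambda_k+p)/\sqrt2$. None of the constants so far depends on $K$. For $K$ large, (\ref{Gbound}) then yields
\[
\|I_k\|\leq\frac{C\eps_{j,n}}{\lambda_k}\int_0^\infty e^{-K(\lambda_k+p)t/2}\,dp\leq C\eps_{j,n}e^{-K2^n/16},
\]
because $\lambda_kt\geq2^n/8$. Taking also $K\geq16(\gam+1)$ proves both claims.
\end{pf}

\subsubsection{Conclusion}

Let $W_n=A_n(\beta_0\delta_0)\wedge\dots\wedge A_n(\beta_{\gam-1}\delta_{\gam-1})$. Each $\nu_{j,n}$ equals $\beta_j\delta_j$ plus a combination of $\delta_0,\dots,\delta_{j-1}$. We may therefore compute $W_n$ and $W_{n-1}$ in the same basis:
\[
W_n=\bigwedge_{j<\gam}A_n\nu_{j,n},\qquad W_{n-1}=\bigwedge_{j<\gam}A_{n-1}\nu_{j,n}.
\]
Change one factor at a time, and apply (\ref{wedgeup}), Lemma \ref{step} and (\ref{epsPhi}). For $n\geq1$ we obtain
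\[
\|W_n-W_{n-1}\|\leq Ce^{-(\gam+1)2^n}\prod_{j<\gam}\eps_{j,n}
\leq C2^{n\gam^2}e^{-2^n}\prod_{j<\gam}\beta_j\Phi_j(t).
\]
Similarly $\|W_0\|\leq C\prod_j\beta_j\Phi_j(t)$. By (\ref{Ainf}) and (\ref{KM}), $\|W_n\|=S_\gam^Y(Kt)\prod_j\beta_j$ for large $n$. Summing over $n$ proves (\ref{goalup}).

\subsection{Lower bound for $\Po[T_\gam>t]$}

Fix $j<\gam$, $y\geq j$ and a monic real polynomial $q$ of degree $j$. In this subsection we write
\[
Y=y+1,\qquad s=\theta_{j+1}(Y),\qquad m=m_j(Y),\qquad\sigma=\sigma_j(Y).
\]
These numbers are positive, and $\sigma^2\leq sm$. We bound $\|\nu_qP_t^Y\|$ from below with two test functions. The first is suited to trapping and the second to ballistic motion.

\subsubsection{A test function made of slow modes}

\begin{lm}\label{slow}
We have $\|\nu_qP_t^Y\|\geq c\,e^{-2(t+m)/s}/v_j(y)$.
\end{lm}
\begin{pf}
Put $z_i=-1/\theta_i(Y)$ for $1\leq i\leq j+1$, so that $|z_i|\leq1/s$. For $x\leq y$ define
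\[
g(x)=\frac1{2\pi\ii}\oint_{|z|=2/s}\frac{e^{-zt}\phi_z(x)}{(z-z_1)\cdots(z-z_{j+1})}\,dz .
\]
By the residue theorem $g$ is a combination of the eigenvectors $\phi_{z_i}$ of $L_Y$. So $P_t^Yg$ is the same integral without the factor $e^{-zt}$, and
\[
\nu_qP_t^Yg=\frac1{2\pi\ii}\oint_{|z|=2/s}\frac{q(z)}{(z-z_1)\cdots(z-z_{j+1})}\,dz=1 .
\]
On the circle, $|\phi_z(x)|\leq\phi_{2/s}(y)$. Hence $|g|\leq2s^je^{2t/s}\phi_{2/s}(y)$. By (\ref{inter}), $\theta_i(y)\geq s$ for $i\leq j$, and $m_j(y)\leq m$. Therefore
\[
\phi_{2/s}(y)\leq h(y)\,e^{2m/s}\prod_{i\leq j}\frac{3\theta_i(y)}s\leq3^js^{-j}e^{2m/s}v_j(y).
\]
The lemma follows from $1\leq\|\nu_qP_t^Y\|\max|g|$.
\end{pf}

\subsubsection{An oscillating test function}

\begin{lm}\label{osc}
There is $M=M(\gam)$ such that, if $m\geq2t$ and $m\geq M\sigma$, then $\|\nu_qP_t^Y\|\geq c/v_j(y)$.
\end{lm}
\begin{pf}
Write $q(z)=\sum_kq_kz^k$ and $N=\sum_k|q_k|\sigma^{-k}\geq\sigma^{-j}$. All norms on the polynomials of degree at most $j$ are equivalent, so there is a real $\xi$ with $|\xi|\leq1/\sigma$ and $|q(\ii\xi)|\geq cN$.

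Let $f(u)=(P_u^Y\phi_{\ii\xi})(0)$. Stopping the martingale $e^{-\ii\xi u}\phi_{\ii\xi}(X_u)$ at $H_Y$ gives
\[
1=e^{-\ii\xi u}f(u)+\phi_{\ii\xi}(Y)\,\Eo^0[e^{-\ii\xi H_Y};H_Y\leq u].
\]
By (\ref{hit}), $\Po^0[H_Y\leq u]\leq e^{u/\sigma}/\phi_{1/\sigma}(Y)$. With $x_i=\theta_i(Y)/\sigma$, it follows that
\[
|f(u)-e^{\ii\xi u}|\leq e^{u/\sigma}\prod_{i\geq1}\frac{\sqrt{1+x_i^2}}{1+x_i}
\leq e^{u/\sigma}\prod_{i>j}e^{x_i^2-x_i}=e^{1-(m-u)/\sigma}.
\]
Here we bounded the first $j$ factors by $1$ and used $\ln(1+x)\geq x-x^2/2$ for the others. For $u\leq t+\sigma$ the right-hand side is at most $e^{2-M/2}$.

Fix a smooth probability density $\chi$ with support in $(0,1)$, and let
\[
\psi(u)=\sigma^{-1}\chi((u-t)/\sigma)\,e^{-\ii\xi u}.
\]
Then $\int|\psi^{(k)}|\leq C\sigma^{-k}$ for $k\leq j$. Integration by parts gives
\[
\Big|\int\psi(u)\,q(\partial_u)f(u)\,du-q(\ii\xi)\Big|\leq CNe^{-M/2}.
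\]
For $M$ large, the integral thus has modulus at least $c\sigma^{-j}$. On the other hand, for $u\geq t$, (\ref{deriv}) shows that
\[
|q(\partial_u)f(u)|=|\nu_qP_u^Y\phi_{\ii\xi}|\leq\|\nu_qP_t^Y\|\,|\phi_{\ii\xi}(y)|.
\]
Hence $\|\nu_qP_t^Y\|\geq c\sigma^{-j}/|\phi_{\ii\xi}(y)|$.

Finally, (\ref{inter}) gives $\sigma_j(y)\leq\sigma\leq\sigma_{i-1}(y)$ for $1\leq i\leq j$, and clearly $\theta_i(y)\leq\sigma_{i-1}(y)$. So
\[
|\phi_{\ii\xi}(y)|\leq h(y)\,e^{1/2}\prod_{i\leq j}\frac{\sqrt{\sigma^2+\theta_i(y)^2}}\sigma\leq C\sigma^{-j}v_j(y),
\]
which completes the proof.
\end{pf}

\subsubsection{Conclusion}

In all cases,
\begin{equation}\label{dlow}
\|\nu_qP_t^Y\|\geq\frac c{v_j(y)}\exp\Big\{-\frac{(8t-m)^+}s\Big\}.
\end{equation}
Indeed, if $m<2t$, then $2(t+m)\leq8t-m$ and Lemma \ref{slow} applies. If $m\geq2t$ and $m\geq M\sigma$, we use Lemma \ref{osc}. If $2t\leq m<M\sigma$, then $\sigma^2\leq sm$ gives $m/s<M^2$. So $2(t+m)/s\leq3M^2$, and Lemma \ref{slow} applies again.

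The infimum of the left-hand side of (\ref{dlow}) over $q$ is $\beta_j$ times the distance from $\delta_jP_t^Y$ to the span of the $\delta_iP_t^Y$, $i<j$. By (\ref{wedgelow}), (\ref{KM}) and Lemma \ref{mono}, for every $Y'>y$,
\[
\frac{S_{j+1}^{Y'}(t)}{S_j^{Y'}(t)}\geq\frac{S_{j+1}^{y+1}(t)}{S_j^{y+1}(t)}
\geq\frac c{\beta_jv_j(y)}\exp\Big\{-\frac{(8t-m_j(y+1))^+}{\theta_{j+1}(y+1)}\Big\}.
\]
Multiply these inequalities over $j<\gam$, with a separate choice of $y$ for each $j$. The left-hand sides telescope to $S_\gam^{Y'}(t)\leq\Po[T_\gam>t]$. Taking suprema gives $\Po[T_\gam>t]\geq c\prod_j\Phi_j(8t)$. Theorem \ref{tail} is proved. \hfill$\square$

\section{Proofs of Theorems \ref{moments} and \ref{conseq}}\label{cons}

\subsection{Proof of Theorem \ref{moments}}

If $y=y_j(t)$ is finite, then $m_j(y+1)>t$. Hence $F_j(t)\leq\Phi_j(t)$.

Conversely, let $y\geq j$ and $m=m_j(y+1)$. For $s<m$ we have $y_j(s)\leq y$, so $F_j(s)\geq1/(\beta_jv_j(y))$. Also $(t-m)^+/\theta_{j+1}(y+1)\geq t/m-1$. Letting $s\uparrow m$ we get
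\[
\Phi_j(t)\leq e\,\sup_{s>0}e^{-t/s}F_j(s).
\]
Each $F_j$ is nonincreasing, so $\prod_je^{-t/s_j}F_j(s_j)\leq e^{-t/s}F(s)$ with $s=\min_js_j$. Theorem \ref{tail} now gives
\begin{equation}\label{simple}
C^{-1}F(8t)\leq\Po[T_\gam>t]\leq C\sup_{s>0}e^{-t/(Cs)}F(s).
\end{equation}
The supremum is at most $\sum_{n\in\Z}\exp\{-t/(C2^{n+1})\}F(2^n)$. The integral of this sum against $t^{c-1}dt$ is a constant multiple of $\sum_n2^{nc}F(2^n)$. Since $F$ is monotone, the latter is comparable to $\int t^{c-1}F(t)\,dt$. Integrating (\ref{simple}) thus proves the theorem. \hfill$\square$

\medskip
As $F\leq1$, (\ref{simple}) also shows that an upper or lower bound on $F(t)$ by a multiple of a negative power of $t$, valid for large $t$, implies a bound of the same order on $\Po[T_\gam>t]$. We use this below without further comment.

\subsection{Proof of Theorem \ref{conseq}}

(i) The numbers $1/\theta_i(y)$ are the min-max values of the Rayleigh quotient
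\begin{equation}\label{rayleigh}
\frac{\sum_x(f(x+1)-f(x))^2/r_x}{\sum_x\pi_xf(x)^2}
\end{equation}
over functions supported in $[0,y)$. So $\theta_i$, $m_j$ and $\sigma_j$ change by a factor of at most $A^2$ when $\omega$ is replaced by $\omega'$. The same is true of the rates. Hence $\Phi_j'(t)\leq A^{4j}\Phi_j(t/A^2)$, and we apply Theorem \ref{tail} to both environments.

\medskip
(ii) and (iii) Suppose that $y=y_j(t)$ is finite. By (\ref{inter}), $v_j(y)\geq\sigma_j(y+1)^j$, and we know that $m_j(y+1)>t$.

If the rates are at most $\kappa$, every positive relaxation time is at least $1/(4\kappa)$. So $\sigma_j(y+1)^2\geq t/(4\kappa)$ and $F_j(t)=O(t^{-j/2})$, which proves (ii).

In general, the Cauchy--Schwarz inequality gives $\sigma_j(y+1)\geq t/\sqrt{y+1}$. Under the hypothesis of (iii) we have $y+1=t^{o(1)}$, because $\theta_\gam(y)\leq m_j(y)\leq t$. Hence $F_j(t)\leq t^{-j+o(1)}$, which proves (iii).

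\medskip
(iv) Here the constants may depend on $\alpha$ and $\delta$. We have $\ln(\pi_{x+1}/\pi_x)\asymp(x+1)^{-\alpha}$ and $r_x\asymp1/\pi_x$. The $\theta_i(y)$ are the eigenvalues of the symmetrized Green matrix. Its entry for $x\leq x'<y$ is
\[
\sqrt{\pi_x\pi_{x'}}\sum_{x'\leq w<y}r_w\leq Cy^\alpha\exp\{-c(x'-x)y^{-\alpha}\}.
\]
Its row sums and its trace give $\theta_1(y)\leq Cy^{2\alpha}$ and $m_0(y)\leq Cy^{1+\alpha}$. It follows that $\sigma_0(y)^2\leq Cy^{1+3\alpha}$.

For large $y$, the set $[y/2,y)$ contains at least $\gam+cy^{1-\alpha}$ disjoint intervals of length of order $y^\alpha$. On each of them $\pi$ varies by a bounded factor. Tent functions on these intervals have quotient (\ref{rayleigh}) at most $Cy^{-2\alpha}$. So that many relaxation times are at least $cy^{2\alpha}$. For $j<\gam$ we conclude that
\[
m_j(y)\asymp y^{1+\alpha},\qquad\sigma_j(y)\asymp y^{(1+3\alpha)/2},\qquad F_j(t)\asymp t^{-\frac j2\cdot\frac{1+3\alpha}{1+\alpha}}.
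\]
This proves (iv). \hfill$\square$

\section{Proof of Theorem \ref{poly}}\label{line}

\subsection{The half-line}

Let $\tilde\theta_i(n)$ be the relaxation times of the walk killed at $0$ and at $n$. We claim that, for every fixed $i$,
\begin{equation}\label{thetatilde}
\tilde\theta_i(n)\geq n^{a+b+o(1)}.
\end{equation}
Fix a small $\eta>0$. The points $\lfloor n^{1-l\eta}\rfloor$, $0\leq l\leq3i$, delimit $3i$ intervals. By Condition P, each has mass at least $n^{a(1-3i\eta)}$ and resistance at least $n^{b(1-3i\eta)}$ for large $n$. Group them into consecutive triples. For each triple take the function which vanishes at its ends and outside it, equals $1$ on the middle interval, and is harmonic on the other two. These $i$ functions are orthogonal for both forms in (\ref{rayleigh}), and their quotients are at most $2n^{-(a+b)(1-3i\eta)}$. The min-max principle gives (\ref{thetatilde}).

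On $\Z_+$ we have $\theta_i(n)\geq\tilde\theta_i(n)$, while
\[
m_0(n)=\sum_{x\leq x'<n}\pi_xr_{x'}\leq n^{a+b+o(1)}.
\]
So $m_j(n)$ and $\sigma_j(n)$ are $n^{a+b+o(1)}$ for each $j$, and $F_j(t)=t^{-j+o(1)}$. This proves the first assertion.

\subsection{Exit from an interval of the line}

We now work on $\Z$, where the walk is recurrent by Condition P. Constants may depend on $\omega$ from now on. Let $H$ be the exit time from $D=(1-n,n)$, and for $\re z\geq0$ put
\[
U_z(x)=\Eo^x[e^{-zH};X_H=n],\qquad
Q(z)=\prod_i\frac1{1+z\tilde\theta_i(n)},\qquad
w=\frac{r_0}{r_0+\dots+r_{n-1}}.
\]

\begin{lm}\label{exit}
We have $|U_z(0)|\leq|Q(z)|$ and $|U_z(1)-U_z(0)|\leq w|Q(z)|$.
\end{lm}
\begin{pf}
By conjugation we may take $z$ in the closed first quadrant. Apply (\ref{hit}) and (\ref{phi}) to the walk on $[1,\infty)$ killed at $0$. This gives $\Eo^1[e^{-zH_n};H_n<H_0]=wQ(z)$. With $B_\pm(z)=\Eo^{\pm1}[e^{-zH_0};H_0<H]$ we therefore have
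\[
U_z(1)=wQ(z)+B_+(z)U_z(0),\qquad U_z(-1)=B_-(z)U_z(0).
\]
Put $M_+=\omega_0^+(1-B_+(z))$ and $M_-=z+\omega_0^-(1-B_-(z))$. The equation $LU_z(0)=zU_z(0)$ yields
\[
U_z(0)=\frac{\omega_0^+w}{M_++M_-}\,Q(z),\qquad
U_z(1)-U_z(0)=\frac{M_-}{M_++M_-}\,wQ(z).
\]
The functions $B_\pm$ are multiples of diagonal resolvent entries of reversible killed walks. By the spectral theorem they are nonnegative combinations of functions $\lambda/(\lambda+z)$ with $\lambda>0$. Since $z/(\lambda+z)$ lies in the closed first quadrant, so do $M_+$ and $M_-$. Moreover $\re M_+\geq\omega_0^+(1-B_+(0))=\omega_0^+w$. Both fractions thus have modulus at most $1$.
\end{pf}

The reflection $x\mapsto1-x$ gives the same bounds for the exit on the left, in terms of the left half-line, with an extra factor $2$ in the first.

We start the walks on the set $J=\{-\lfloor(\gam-1)/2\rfloor,\dots,\lfloor\gam/2\rfloor\}$. Define
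\[
\nu_{2k}=\delta_0L^k,\qquad\nu_{2k+1}=(\delta_1-\delta_0)L^k,\qquad
d_{2k}=k,\qquad d_{2k+1}=k+\frac b{a+b}.
\]
Each $\nu_j$ charges exactly one site not charged by its predecessors, and $\nu_0,\dots,\nu_{\gam-1}$ form a basis of the signed measures on $J$. Note that $\sum_{j<\gam}d_j=c_\gam$.

\subsection{Upper bound on the line}

Let $P_t$ be the semigroup of the walk. By the Karlin--McGregor formula and (\ref{wedgeup}),
\[
\Po[T_\gam>t]\leq C\prod_{j<\gam}\|\nu_jP_t\|.
\]
Fix a small $\eta>0$ and take $n=\lfloor t^{(1-\eta)/(a+b)}\rfloor$. From any site, the mean of $H$ is at most the total mass of $D$ times the total resistance of its edges, which is $t^{1-\eta+o(1)}$. By the Markov property, $\max_x\Po^x[H>t]$ decays faster than every power of $t$.

Up to this error, $\|\nu_jP_t\|$ is bounded by the total variation on $[0,t]$ of
\[
\rho(du)=\sum_x\nu_j(x)\Po^x[H\in du,\ X_H=n],
\]
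plus the analogous term on the left. The Laplace transform of $\rho$ is $z^kU_z(0)$ if $j=2k$, and $z^k(U_z(1)-U_z(0))$ if $j=2k+1$. Write $\theta=\tilde\theta_\gam(n)$, so that $\theta\geq t^{1-\eta+o(1)}$. For $j=2k$, the Cauchy--Schwarz inequality, Plancherel's theorem and Lemma \ref{exit} give
\[
|\rho|([0,t])\leq\Big(t\int_{-\infty}^\infty\frac{\xi^{2k}\,d\xi}{(1+\xi^2\theta^2)^\gam}\Big)^{1/2}\leq C\,t^{1/2}\theta^{-k-1/2}.
\]
For $j=2k+1$ there is the additional factor $w=n^{-b+o(1)}$. Thus $\|\nu_jP_t\|\leq t^{-d_j+C\eta}$ for large $t$, with $C$ independent of $\eta$. The upper bound follows.

\subsection{Lower bound on the line}

We use the analogue of the Vandermonde martingale. Let $g_0=1$, and let $g_1$ solve $Lg_1=0$ with $g_1(0)=0$ and $g_1(1)=1$. Define $g_{j+2}$ by $Lg_{j+2}=g_j$ and $g_{j+2}(0)=g_{j+2}(1)=0$. Summing these equations twice gives, by induction,
\[
\max_{|x|\leq n}|g_j(x)|\leq n^{(a+b)d_j+o(1)}.
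\]
Put $\Delta(x_0,\dots,x_{\gam-1})=\det[g_j(x_l)]_{j,l<\gam}$. Replacing a row $g_j$ by $Lg_j$ produces a zero row or a repeated row, so $\Delta$ is harmonic for $\gam$ independent walks. It vanishes when two walks meet. It does not vanish at $J$, because the matrix $(\nu_ig_j)$ is the identity.

Now take $n=\lfloor t^{(1+\eta)/(a+b)}\rfloor$. Stop the walks at the first of the times $t$, $T_\gam$ and the first exit of one of them from $D$. Optional stopping gives
\[
|\Delta(J)|\leq t^{(1+\eta)c_\gam+o(1)}\Big(\Po[T_\gam>t]+\sum_{x\in J}\Po^x[H\leq t]\Big).
\]
For $x\in J$ and large $t$, the strong Markov property at $H_x$ gives $U_{1/t}(x)\leq CU_{1/t}(0)$. Hence, by Lemma \ref{exit},
\[
\Po^x[H\leq t,\ X_H=n]\leq e\,U_{1/t}(x)\leq C\,Q(1/t).
\]
By (\ref{thetatilde}), $\tilde\theta_i(n)\geq t^{1+\eta/2}$ for each fixed $i$ and large $t$. So $Q(1/t)$ decays faster than every power of $t$, and the same holds on the left. We conclude that $\Po[T_\gam>t]\geq t^{-(1+\eta)c_\gam+o(1)}$. Since $\eta$ is arbitrary, Theorem \ref{poly} is proved. \hfill$\square$

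\section*{Final comments}

Theorem \ref{tail} determines the order of a polynomial tail, but not the constant in front of it. For an exponential tail it determines the rate only up to a factor depending on $\gam$. Exact asymptotics such as those of \cite{AN,DW} do not follow from it.

On $\Z$ we have treated only environments satisfying Condition P. The volume formula, Lemma \ref{resolvent} and Lemma \ref{mono} do not depend on the walks starting at the boundary. What does depend on it is (\ref{rhohat}). At the boundary every polynomial of degree $j$ comes from a measure on the first $j+1$ sites, so its roots can be placed where we like. We do not know an equally explicit substitute for an arbitrary environment on $\Z$.

\begin{thebibliography}{99}

\bibitem{AD} R.~Ahlswede and D.~E.~Daykin. An inequality for the weights of two families of sets, their unions and intersections. {\it Z. Wahrsch. Verw. Gebiete} 43 (1978), 183--185.

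\bibitem{AN} T.~Assiotis and M.~F.~Nyamundanda. Non-colliding space-time inhomogeneous Markov chains. arXiv:2606.27261, 2026.

\bibitem{BW} A.~J.~Bray and K.~Winkler. Vicious walkers in a potential. {\it J. Phys. A} 37 (2004). arXiv:cond-mat/0403220.

\bibitem{DW} D.~Denisov and V.~Wachtel. Random walks in cones. {\it Ann. Probab.} 43 (2015), 992--1044.

\bibitem{DZ} D.~Denisov and K.~Zhang. Markov chains in the domain of attraction of Brownian motion in cones. {\it J. Theoret. Probab.} 38 (2025).

\bibitem{DGP1} A.~Devulder, N.~Gantert and F.~P\`ene. Collisions of several walkers in recurrent random environments. {\it Electron. J. Probab.} 23 (2018). arXiv:1807.04019.

\bibitem{DGP2} A.~Devulder, N.~Gantert and F.~P\`ene. Arbitrary many walkers meet infinitely often in a subballistic random environment. {\it Electron. J. Probab.} 24 (2019). arXiv:1811.12763.

\bibitem{DM} P.~Diaconis and L.~Miclo. On times to quasi-stationarity for birth and death processes. {\it J. Theoret. Probab.} 22 (2009), 558--586.

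\bibitem{Fill} J.~A.~Fill. The passage time distribution for a birth-and-death chain: strong stationary duality gives a first stochastic proof. {\it J. Theoret. Probab.} 22 (2009), 543--557.

\bibitem{Fi} M.~E.~Fisher. Walks, walls, wetting, and melting. {\it J. Statist. Phys.} 34 (1984), 667--729.

\bibitem{FIN} L.~R.~G.~Fontes, M.~Isopi and C.~M.~Newman. Random walks with strongly inhomogeneous rates and singular diffusions: convergence, localization and aging in one dimension. {\it Ann. Probab.} 30 (2002), 579--604.

\bibitem{G} C.~Gallesco. On the moments of the meeting time of independent random walks in random environment. arXiv:0903.4697, 2009.

\bibitem{Gr} D.~J.~Grabiner. Brownian motion in a Weyl chamber, non-colliding particles, and random matrices. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} 35 (1999), 177--204.

\bibitem{KM1} S.~Karlin and J.~McGregor. Coincidence properties of birth and death processes. {\it Pacific J. Math.} 9 (1959), 1109--1140.

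\bibitem{KM2} S.~Karlin and J.~McGregor. Coincidence probabilities. {\it Pacific J. Math.} 9 (1959), 1141--1164.

\bibitem{KK} K.~Kawazu and H.~Kesten. On birth and death processes in symmetric random environment. {\it J. Statist. Phys.} 37 (1984), 561--576.

\bibitem{Ke} J.~Keilson. Log-concavity and log-convexity in passage time densities of diffusion and birth-death processes. {\it J. Appl. Probab.} 8 (1971), 391--398.

\bibitem{KGV} C.~Krattenthaler, A.~J.~Guttmann and X.~G.~Viennot. Vicious walkers, friendly walkers and Young tableaux: II. With a wall. {\it J. Phys. A} 33 (2000), 8835--8866.

\bibitem{LV} L.~Lov\'asz and S.~Vempala. The geometry of logconcave functions and sampling algorithms. {\it Random Structures Algorithms} 30 (2007), 307--358.

\end{thebibliography}

\end{document}
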